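\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vx}{\boldsymbol x}
\newcommand{\ve}{\boldsymbol e}
\newcommand{\vG}{\boldsymbol G}
\newcommand{\vk}{\boldsymbol k}
\newcommand{\vE}{\boldsymbol E}
\newcommand{\smin}{s_{\min}}

\begin{document}

\title{What high-energy scattering can certify about a supersolid: sharp bounds linking response, contrast, and superfluid tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The resonant response of a supersolid to a high-energy probe measures the fraction $s$ of atoms at zero momentum. Its connection to the density contrast and to the superfluid fraction has so far been obtained perturbatively or from model wave functions. Here I derive relations that hold for every density profile of a coherent classical field, and I prove that they cannot be improved. In one dimension, a single closed-form inequality describes all compatible values of the three observables, from the shallow to the deep regime. In two dimensions, and at high contrast in three, response and contrast set a sharp lower bound on the superfluid tensor. For planar states of unrestricted contrast, I determine the full set of compatible values of $s$ and of the two principal superfluid fractions. The one-dimensional rule that the superfluid fraction never exceeds $s$ fails in the plane. There, the largest mean superfluid fraction tends to $1/2$ as $s\to0$, with a correction proportional to $s^{1/3}$.
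\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A supersolid carries frictionless flow through a crystal that it forms by itself~\cite{Gross,Andreev}. The two orders compete: as Leggett showed, a density modulation lowers the superfluid fraction even at zero temperature~\cite{Leggett70}. Dipolar quantum gases have made this competition observable, first in elongated geometries~\cite{Tanzi,Boettcher,Chomaz19} and then in the plane~\cite{Norcia}.

The superfluid fraction has since been measured in condensates modulated along one~\cite{Chauveau,Tao} or two directions~\cite{Rabec}, and in a dipolar supersolid~\cite{Biagioni}. Theory offers Leggett's upper and lower bounds~\cite{Leggett70,Leggett98}, whose performance in two dimensions is now well documented~\cite{Blakie,Perez25,Perez26}, and Saslow's variational formula~\cite{Saslow,Josserand,Blakie}. All of these take the complete density profile as input, which is difficult to resolve when the period is a few micrometers.

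Scattering at high energy requires no spatial resolution, because it probes the momentum distribution~\cite{Hohenberg,Zambelli}. It was applied to a dipolar supersolid by Petter \emph{et al.}~\cite{Petter}. In the accompanying theory, Chomaz~\cite{Chomaz20} related the resonant response per atom, $s$, to the contrast $C$ and to the superfluid fraction $f$ of a one-dimensional classical field. For a shallow modulation she obtained
\begin{equation}
\label{eq:old}
s\lesssim (3+f)/4
\end{equation}
at leading order, with approximate equality for a real field. This is the counterpart of the perturbative relation between condensate deformation and normal fraction in weak external potentials~\cite{Huang,Giorgini,Perez26}. For a deep modulation she used an array of drops, in which $s$ varies much more slowly than $f$. These results leave open what a measured response implies when the modulation is not weak and its shape is unknown, and they do not cover planar crystals.

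The present work answers this question within the same classical-field framework, without expansion and without assumption on the profile. I obtain three sharp results. The first, Eq.\,\eqref{eq:main1}, is the exact set of compatible values of $(s,C,f)$ in one dimension. The second, Eq.\,\eqref{eq:main2}, is the lowest superfluid tensor allowed by $s$ and $C$ in higher dimensions. The third, Eq.\,\eqref{eq:main3}, is the exact set of compatible responses and superfluid tensors in the plane.

My tools come from the classical moment problem~\cite{Karlin} and from the theory of composite conductors~\cite{Milton,Allaire}. From the latter I borrow the Hashin-Shtrikman trace inequality~\cite{HS,MiltonKohn}, Nesi's use of the sign of a Jacobian~\cite{Nesi,AN}, and geometries of the type found by Gibiansky and Sigmund~\cite{GS}, Cherkaev~\cite{Cherkaev}, and Cherkaev and Zhang~\cite{CZ}. In those works the materials and their volume fractions are prescribed, which here would mean knowing the whole histogram of the density. Scattering fixes only two of its moments. The new step is to optimize over the histogram together with the geometry, which turns out to be possible in closed form.

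Section~\ref{sec:general} defines the observables. Section~\ref{sec:1d} treats one dimension, Sec.\,\ref{sec:floor} the lower bound in higher dimensions, and Sec.\,\ref{sec:ceiling} the planar problem. Section~\ref{sec:conclusion} summarizes the results and their limits. Technical steps are collected in the appendices.

\section{General considerations}
\label{sec:general}

\subsection{Supersolid state and scattering response}

The state is a bounded classical field $\psi(\vx)$ in $D$ dimensions, periodic on an arbitrary lattice. The unit cell may be a whole box with periodic boundary conditions. Brackets denote the cell average, and the density $n=|\psi|^2$ is measured in units of its mean, so that $\av{n}=1$.

In the impulse approximation, a probe of momentum $\hbar\vk$ excites one line for each reciprocal vector $\vG$. The line lies at the free-particle energy $\hbar^2|\vk+\vG|^2/2m$ and has weight $N|\psi_{\vG}|^2$, where $N$ is the atom number and $\psi_{\vG}$ a Fourier coefficient. I assume that the line $\vG=0$ is resolved. Its weight is the resonant response $S$ of Ref.\,\cite{Chomaz20}, and I work with
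\begin{equation}
s=S/N=|\av{\psi}|^2 .
\end{equation}
Except in the discussion of phase modulations in Sec.\,\ref{subsec:limits}, the state is coherent and at rest. Then $\psi=\sqrt n$, and the available information is
\begin{equation}
\label{eq:moments}
\av{\psi}=\sqrt s,\qquad \av{\psi^2}=1 .
\end{equation}

\subsection{Density contrast and superfluid tensor}

The contrast is $C=(n_{\max}-n_{\min})/(n_{\max}+n_{\min})$. Two functions of it will be convenient:
\begin{equation}
r=\frac{\psi_{\max}}{\psi_{\min}}=\sqrt{\frac{1+C}{1-C}},\qquad
c=\sqrt{1-C^2}=\frac{2r}{1+r^2}.
\end{equation}

The superfluid tensor $\mathsf f$ gives the energy cost of a small mean phase gradient $\ve$. For a classical field it is~\cite{Saslow,Josserand,Blakie}
\begin{equation}
\label{eq:f}
\ve\cdot\mathsf f\,\ve=\inf_{u}\av{n\,|\ve+\nabla u|^2},
\end{equation}
where $u$ is periodic. Equation~\eqref{eq:f} also defines the effective conductivity of a medium with local conductivity $n$. I denote its principal values by $f_1\geq\dots\geq f_D$ and their mean by $\bar f$, and I use the principal axes as coordinates. One has $\av{1/n}^{-1}\leq f_i\leq1$. For $D=1$ the lower limit is reached, which is Leggett's formula $f=\av{1/n}^{-1}$.

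I call a set of values \emph{attainable} if smooth positive profiles approach it arbitrarily closely. Any such profile is the ground state of a repulsive condensate in a suitable periodic potential. An attainable bound can thus be improved only by using information on the Hamiltonian.

\subsection{Range of the amplitude and two-level profiles}
\label{subsec:twolevel}

The contrast fixes the ratio of the extreme amplitudes, and the response restricts their scale. Let $0<C<1$ and $a=\psi_{\min}$. Averaging $(\psi-a)(ra-\psi)\geq0$, as in the Bhatia-Davis inequality~\cite{Bhatia}, gives
\begin{equation}
\label{eq:quad}
ra^2-(1+r)\sqrt s\,a+1\leq0 .
\end{equation}
Hence $s\geq4r/(1+r)^2=2c/(1+c)$, and $a$ lies between the roots
\begin{equation}
\label{eq:apm}
a_\pm=\frac{(1+r)\sqrt s\pm\sqrt{(1+r)^2s-4r}}{2r}.
\end{equation}
Every profile with the given $s$ and $C$ therefore obeys
\begin{equation}
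\label{eq:range}
a_-\leq\psi(\vx)\leq ra_+ .
\end{equation}

The product of the roots is $1/r$, and the polynomial in Eq.\,\eqref{eq:quad} is nonnegative at $a=1/r$ and at $a=1$. Thus $1/r\leq a_-\leq r^{-1/2}\leq a_+\leq1$. For $a=a_\pm$ one can then define a \emph{two-level profile} $\psi_\pm$, equal to $ra$ on a fraction
\begin{equation}
\label{eq:theta}
\theta=\frac{1-a^2}{(r^2-1)a^2}
\end{equation}
of the cell and to $a$ elsewhere. This profile is normalized and makes $(\psi-a)(ra-\psi)$ vanish identically, so it has the moments~\eqref{eq:moments}. Consequently, \emph{any quadratic polynomial has the same average in $\psi$, $\psi_-$, and $\psi_+$.}

\section{One-dimensional supersolids}
\label{sec:1d}

\subsection{Exact relation among the three observables}

I first show that $\psi_\pm$ have the extreme superfluid fractions, using the interpolation argument of Chebyshev and Markov~\cite{Karlin}. Let $g(\psi)=\psi^{-2}$, for which $g'''<0$. Let $Q_-$ be the quadratic polynomial that meets $g$ at $a_-$ and is tangent to it at $ra_-$. Let $Q_+$ be the one tangent at $a_+$ and meeting $g$ at $ra_+$. The interpolation remainders are
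\begin{align}
g-Q_-&=\tfrac16 g'''(\xi_-)\,(\psi-a_-)(\psi-ra_-)^2,\\
g-Q_+&=\tfrac16 g'''(\xi_+)\,(\psi-a_+)^2(\psi-ra_+),
\end{align}
with $\xi_\pm>0$. On the range~\eqref{eq:range} they give $Q_+\leq g\leq Q_-$. Since $\av{Q_\pm(\psi)}=\av{Q_\pm(\psi_\pm)}=\av{g(\psi_\pm)}$, it follows that
\begin{equation}
\label{eq:window}
f_-\leq f\leq f_+ ,
\end{equation}
where $f_\pm$ is the superfluid fraction of $\psi_\pm$.

To make this explicit, set $\nu=a_\pm^{-2}$. Equation~\eqref{eq:theta} yields
\begin{equation}
\label{eq:twolevel}
f_\pm=\frac{r^2}{\nu(1+r^2-\nu)},\qquad
1-s=\frac{(\nu-1)(r^2-\nu)}{(1+r)^2\,\nu}.
\end{equation}
Now define the rescaled loss of response
\begin{equation}
\kappa=2(1+c)(1-s).
\end{equation}
By Eq.\,\eqref{eq:twolevel}, the ratio $X=\kappa/(1-f_\pm)$ equals $2(1+r^2-\nu)/(1+r^2)$, so that $X(2-X)=c^2/f_\pm$. In other words, $f_\pm$ are roots of the concave quadratic
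\begin{equation}
P(f)=\kappa f\,[2(1-f)-\kappa]-c^2(1-f)^2 .
\end{equation}
The expression for $X$ shows that they differ when $a_-\neq a_+$. Solving $P=0$ gives
\begin{equation}
\label{eq:fpm}
f_\pm=\frac{2c^2+\kappa(2-\kappa)\pm\kappa\sqrt{(2-\kappa)^2-4c^2}}{2(2\kappa+c^2)} .
\end{equation}
The radicand equals $4(1+c)s[(1+c)s-2c]$. It vanishes when $a_-=a_+$ and is negative for the excluded responses $0<s<2c/(1+c)$. The single condition $P(f)\geq0$ therefore contains all the constraints found so far. Rearranging it gives the first result.

\medskip\noindent\textbf{Result 1.} \emph{Every one-dimensional profile with contrast $0<C<1$ satisfies}
\begin{multline}
\label{eq:main1}
\Big|\,2\big(1+\sqrt{1-C^2}\big)(1-s)-(1-f)\Big|\\
\leq(1-f)\sqrt{1-\frac{1-C^2}{f}},
\end{multline}
\emph{the square root being real. Conversely, every triple $(s,C,f)\in(0,1)^3$ satisfying Eq.\,\eqref{eq:main1} is attainable.}
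\medskip

For the converse, keep $s$ fixed and lower the ratio of the two-level profiles from $r$ to the value at which $a_-=a_+$. Their superfluid fractions start from $f_-$ and $f_+$, vary continuously, and merge. They thus sweep the whole interval~\eqref{eq:window}. The contrast is restored to $C$ by raising the amplitude on an arbitrarily short segment, and the steps are then smoothed. Both operations change $s$ and $f$ arbitrarily little.

\subsection{Shallow limit, deep limit, and phase modulations}
\label{subsec:limits}

The reality of the square root in Eq.\,\eqref{eq:main1} is Kantorovich's inequality, $1-f\leq C^2$. The square root is also at most $C$. For a shallow supersolid one thus finds
\begin{equation}
s=\frac{3+f}{4}+O(C^3)
\end{equation}
uniformly in the profile. This recovers Eq.\,\eqref{eq:old}, for which Eq.\,\eqref{eq:main1} supplies the smallest possible error bar. At intermediate contrast the bounds remain informative. Reference~\cite{Chomaz20} illustrates a sine-modulated state with $C=0.62$, $s=0.942$, and $f=0.774$. By Eq.\,\eqref{eq:fpm}, the first two numbers force $0.69\leq f\leq0.87$ whatever the shape.

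In the deep limit $C\to1$, the window becomes
\begin{equation}
\label{eq:fs}
0\leq f\leq s .
\end{equation}
The upper bound also holds at $C=1$, by H\"older's inequality $1\leq\av{\psi}^{2}\av{\psi^{-2}}$. The loss of sensitivity found for drop arrays in Ref.\,\cite{Chomaz20} thus has a precise general form: at full contrast the response caps the superfluid fraction, and implies nothing more about it.

A phase modulation leaves $C$ and Leggett's functional $f$ unchanged and can only lower $|\av{\psi}|$. For an arbitrary complex field, Eq.\,\eqref{eq:old} is therefore replaced by the sharp inequality
\begin{equation}
\label{eq:phase}
s\leq1-\frac{1-f}{2(1+c)}\left(1-\sqrt{1-c^2/f}\right).
\end{equation}
The other side of Eq.\,\eqref{eq:main1} becomes a test of coherence. A response below it, and in particular any $s<f$, cannot come from a field of uniform phase. Such a shortfall was diagnosed in Ref.\,\cite{Petter} by comparison with simulations, whereas this test needs no model of the profile.

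\section{Guaranteed superfluidity in higher dimensions}
\label{sec:floor}

\subsection{Lower bound from response and contrast}

For $D\geq2$ the flow can bypass dilute regions, and $\mathsf f$ depends on the geometry as well as on the histogram of $n$. I remove the two dependencies in turn. Throughout this section $0<C<1$, $a=a_-$, $p=D-1$, and
\begin{equation}
\eta=\frac{n-a^2}{n+pa^2}.
\end{equation}
Because $n\geq a^2$ and $\av n>a^2$, one has $\av\eta>0$ and $f_i>a^2$. The geometry is removed by the trace inequality~\cite{HS,MiltonKohn}
\begin{equation}
\label{eq:HS}
\sum_{i=1}^D\frac1{f_i-a^2}\leq\frac1{a^2}\left(\frac1{\av\eta}-1\right),
\end{equation}
whose short proof is recalled in Appendix~\ref{app:HS}.

It remains to minimize $\av\eta$ at fixed moments. With $y=\psi/a\geq1$, write $\eta=(y-1)\zeta(y)$, where $\zeta(y)=(y+1)/(y^2+p)$. The distance of $\zeta$ from its tangent at $y=r$ is
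\begin{multline}
\zeta(y)-\zeta(r)-\zeta'(r)(y-r)\\
=(y-r)^2\,\frac{(r^2+2r-p)(y-1)+2(r+1)(r-p)}{(r^2+p)^2\,(y^2+p)} .
\end{multline}
If $r\geq p$, this is nonnegative for all $y\geq1$. Then $\eta$ lies above a quadratic polynomial in $\psi$ that coincides with it at $\psi=a$ and $\psi=ra$. By Sec.\,\ref{subsec:twolevel}, $\av\eta$ is at least its value for $\psi_-$:
\begin{equation}
\av\eta\geq\theta\,\frac{r^2-1}{r^2+p}=\frac{1-a^2}{(r^2+p)a^2}.
\end{equation}
Inserting this in Eq.\,\eqref{eq:HS} gives the second result.

\medskip\noindent\textbf{Result 2.} \emph{Let $D=2$ and $0<C<1$, or $D=3$ and $3/5\leq C<1$. With $a=a_-(s,C)$ given by Eq.\,\eqref{eq:apm}, every profile satisfies}
\begin{equation}
\label{eq:main2}
\sum_{i=1}^D\frac1{f_i-a^2}\leq\frac{D+r^2-a^{-2}}{1-a^2}.
\end{equation}
\emph{Every tensor with $a^2<f_i\leq1$ that saturates Eq.\,\eqref{eq:main2} is attainable at the given $s$ and $C$.}
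\medskip

For the last statement, arrange the two levels of $\psi_-$ as a sequential laminate along the $D$ axes, with the dilute level as matrix. The lamination formula~\cite{Milton,Allaire} reads
\begin{equation}
\frac{\theta}{f_i-a^2}=\frac1{(r^2-1)a^2}+\frac{(1-\theta)\,m_i}{a^2},
\end{equation}
where the $m_i\geq0$ are arbitrary weights of unit sum. By Eq.\,\eqref{eq:theta}, $m_i\geq0$ is equivalent to $f_i\leq1$, and $\sum_im_i=1$ is equivalent to equality in Eq.\,\eqref{eq:main2}.

\subsection{Mean superfluid fraction}

By convexity, the left side of Eq.\,\eqref{eq:main2} is at least $D/(\bar f-a^2)$. Together with Eq.\,\eqref{eq:twolevel}, this gives the sharp scalar bound
\begin{equation}
\label{eq:floor}
1-\bar f\leq\frac{(1+r)^2\,(1-s)}{D+r^2-a_-^{-2}} .
\end{equation}
For triangular, honeycomb, and square crystals, $\mathsf f$ is isotropic and $\bar f$ is the superfluid fraction itself. For instance, a planar state with the values $C=0.62$ and $s=0.942$ used above has $\bar f\geq0.80$, whatever its lattice. As $C\to0$, the right side of Eq.\,\eqref{eq:floor} behaves as $2(1-s)$ for $D=2$, which is the perturbative normal fraction~\cite{Perez26}.

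\section{Largest superfluidity of planar supersolids}
\label{sec:ceiling}

I now set $D=2$, leave the contrast free, and look for the planar analog of Eq.\,\eqref{eq:fs}. The task is to find the smallest response compatible with given $f_1$ and $f_2$. A dense, thin filament holds atoms and carries current, yet contributes almost nothing to $\av{\sqrt n}$. This suggests a family of trial states, which I describe first and then prove optimal among all profiles.

\subsection{The hub-and-filament Ansatz}
\label{subsec:ansatz}

In the unit square, place a rectangular hub of sides $w_1,w_2\in(0,1]$ and uniform density $h$. Connect it to its periodic images by straight arms as wide as the hub, and leave the rest of the cell empty. The arm along axis $i$ is filled with infinitely thin parallel filaments of mean density $\alpha_ih$. It conducts along this axis only.

The two channels are independent, and each consists of a hub and an arm in series. Therefore
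\begin{equation}
\label{eq:ansatz}
f_1=\frac{h\alpha_1w_2}{e_1},\qquad f_2=\frac{h\alpha_2w_1}{e_2},\qquad s_0=hw_1^2w_2^2 ,
\end{equation}
where $e_i=\alpha_iw_i+1-w_i$ and $s_0$ is the response of the Ansatz. The normalization reads
\begin{equation}
\label{eq:norm}
1=h\,[\,w_1w_2+\alpha_1w_2(1-w_1)+\alpha_2w_1(1-w_2)\,].
\end{equation}
Appendix~\ref{app:real} shows that these values are attainable.

I express the arm densities and an auxiliary number $\ell$ through one parameter $0<t\leq t_*$, where $t_*=\sqrt5-2$:
\begin{equation}
\label{eq:param}
\alpha_1=\frac{1-t^2}{1+3t^2},\quad
\alpha_2=\frac{4t}{1+3t^2},\quad
\ell(t)=\frac{t(5-t^2)}{1+3t^2}.
\end{equation}
These obey
\begin{equation}
\label{eq:ids}
\alpha_1+t\alpha_2=1,\qquad \alpha_2+t\alpha_1=\ell .
\end{equation}
Two families are needed. \emph{Stripe states} have $w_2=1$, so that the hubs merge into bands joined by filaments. \emph{Grid states} have $t=t_*$. Since $1-t_*^2=4t_*$, the latter have $\ell=1$ and $\alpha_1=\alpha_2=1-\beta$, with $\beta=(3-\sqrt5)/4$. For them, Eqs.\,\eqref{eq:ansatz} and \eqref{eq:norm} reduce to
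\begin{gather}
\label{eq:grid}
f_1=\frac{w_2}{Z(1-\beta w_1)},\qquad f_2=\frac{w_1}{Z(1-\beta w_2)},\\
Z=w_1+w_2-4\beta w_1w_2 ,\nonumber
\end{gather}
and $1/h=(1-\beta)Z$. In both families,
\begin{equation}
\label{eq:slack}
(1-\ell)(1-w_2)=0 .
\end{equation}

\subsection{Lower bound on the response of an arbitrary profile}
\label{subsec:master}

Consider any profile, at first bounded away from zero. Let $u_j$ minimize Eq.\,\eqref{eq:f} for a unit gradient along axis $j$. For two positive numbers $e_1$ and $e_2$, form the matrix field $A_{ij}=e_j(\delta_{ij}+\partial_iu_j)$, and write $|A|^2=\sum_{ij}A_{ij}^2$. The columns of $nA$ are conserved currents, and
\begin{gather}
\av{nA}={\rm diag}(f_1e_1,f_2e_2),\nonumber\\
\av{n|A|^2}=f_1e_1^2+f_2e_2^2,\label{eq:avs}\\
\av{n^2\det A}=f_1f_2e_1e_2 .\nonumber
\end{gather}
The last identity holds because, at each $\vG\neq0$, the Fourier components of both currents are orthogonal to $\vG$. Only $\vG=0$ then contributes to their mean cross product.

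I use the following theorem of Alessandrini and Nesi~\cite{AN}. For a periodic, measurable, uniformly elliptic conductivity in the plane, the map $\vx\mapsto\vx+(u_1,u_2)$ has a positive Jacobian almost everywhere. The theorem allows anisotropic conductivities, so a linear change of variables extends it to any lattice. Thus $\det A\geq0$. Combining this sign with the last identity of Eq.\,\eqref{eq:avs} is the idea of Nesi~\cite{Nesi}, adapted to anisotropic media in Ref.\,\cite{CZ}.

Fix $0<\ell\leq1$ and $y\geq0$, and define
\begin{equation}
W=|A|^2-2(A_{11}+\ell A_{22})+2y\det A+1 .
\end{equation}
Let $\sigma_1\geq\sigma_2\geq0$ be the singular values of $A$. Then $\det A=\sigma_1\sigma_2$ and $A_{11}+\ell A_{22}\leq\sigma_1+\ell\sigma_2$. Completing the square gives
\begin{equation}
W\geq(\sigma_1+y\sigma_2-1)^2+(1-y^2)\sigma_2^2-2(\ell-y)\sigma_2 .
\end{equation}
For $y<\ell$, minimization over $\sigma_2$ yields $W\geq-(\ell-y)^2/(1-y^2)$. For $y=\ell$ one has $W\geq0$, and this remains true for $y>\ell$ because $W$ is nondecreasing in $y$. In all cases,
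\begin{equation}
\label{eq:Lambda}
W\geq-\Lambda\sqrt y,\qquad
\Lambda=\max_{0\leq y<\ell}\frac{\sqrt y\,(\ell-y)^2}{1-y^2}.
\end{equation}

Now take $y=n(\vx)/n_c$ with a constant $n_c>0$, multiply by $n$, and average. The term $(\ell-y)^2/(1-y^2)$ is present only where $y<\ell$, and there
\begin{equation}
\label{eq:nW}
n\,\frac{(\ell-y)^2}{1-y^2}=\sqrt{n_cn}\;\frac{\sqrt y\,(\ell-y)^2}{1-y^2}\leq\Lambda\sqrt{n_cn}.
\end{equation}
```The fragment above is incomplete and misprints one inequality: $W\geq-\Lambda\sqrt y$ should read $\sqrt y\,W\geq-\Lambda$. The complete, corrected paper follows and replaces it.

```latex
\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vx}{\boldsymbol x}
\newcommand{\ve}{\boldsymbol e}
\newcommand{\vG}{\boldsymbol G}
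\newcommand{\vk}{\boldsymbol k}
\newcommand{\vE}{\boldsymbol E}
\newcommand{\smin}{s_{\min}}

\begin{document}

\title{What high-energy scattering can certify about a supersolid: sharp bounds linking response, contrast, and superfluid tensor}

\begin{abstract}
The resonant response of a supersolid to a high-energy probe measures the fraction $s$ of atoms at zero momentum. Its connection to the density contrast and to the superfluid fraction has so far been obtained perturbatively or from model wave functions. Here I derive relations that hold for every density profile of a coherent classical field, and I prove that they cannot be improved. In one dimension, a single closed-form inequality describes all compatible values of the three observables, from the shallow to the deep regime. In two dimensions, and at high contrast in three, response and contrast set a sharp lower bound on the superfluid tensor. For planar states of unrestricted contrast, I determine the full set of compatible values of $s$ and of the two principal superfluid fractions. The one-dimensional rule that the superfluid fraction never exceeds $s$ fails in the plane. There, the largest mean superfluid fraction tends to $1/2$ as $s\to0$, with a correction proportional to $s^{1/3}$.
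\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A supersolid carries frictionless flow through a crystal that it forms by itself~\cite{Gross,Andreev}. The two orders compete: as Leggett showed, a density modulation lowers the superfluid fraction even at zero temperature~\cite{Leggett70}. Dipolar quantum gases have made this competition observable, first in elongated geometries~\cite{Tanzi,Boettcher,Chomaz19} and then in the plane~\cite{Norcia}.

The superfluid fraction has since been measured in condensates modulated along one~\cite{Chauveau,Tao} or two directions~\cite{Rabec}, and in a dipolar supersolid~\cite{Biagioni}. Theory offers Leggett's upper and lower bounds~\cite{Leggett70,Leggett98}, whose performance in two dimensions is now well documented~\cite{Blakie,Perez25,Perez26}, and Saslow's variational formula~\cite{Saslow,Josserand,Blakie}. All of these take the spatial density profile as input, which is difficult to resolve when the period is a few micrometers.

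Scattering at high energy requires no spatial resolution, because it probes the momentum distribution~\cite{Hohenberg,Zambelli}. It was applied to a dipolar supersolid by Petter \emph{et al.}~\cite{Petter}. In the accompanying theory, Chomaz~\cite{Chomaz20} related the resonant response per atom, $s$, to the contrast $C$ and to the superfluid fraction $f$ of a one-dimensional classical field. For a shallow modulation she obtained
\begin{equation}
\label{eq:old}
s\lesssim (3+f)/4
\end{equation}
at leading order, with approximate equality for a real field. This is the counterpart of the perturbative relation between condensate deformation and normal fraction in weak external potentials~\cite{Huang,Giorgini,Perez26}. For a deep modulation she used an array of drops, in which $s$ varies much more slowly than $f$. Her results leave open what a measured response implies when the modulation is not weak and its shape is unknown, and they do not cover planar crystals.

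The present work addresses this question within the same classical-field framework, without expansion and without assumption on the shape of the profile. I obtain three sharp results. The first, Eq.\,\eqref{eq:main1}, is the exact set of compatible values of $(s,C,f)$ in one dimension. The second, Eq.\,\eqref{eq:main2}, gives the lowest superfluid tensors allowed by $s$ and $C$ in higher dimensions. The third, Eq.\,\eqref{eq:main3}, is the exact set of compatible responses and superfluid tensors in the plane.

My tools come from the classical moment problem~\cite{Karlin} and from the theory of composite conductors~\cite{Milton,Allaire}. From the latter I borrow the Hashin-Shtrikman trace inequality~\cite{HS,MiltonKohn}, Nesi's use of the sign of a Jacobian~\cite{Nesi,AN}, and geometries of the type found by Gibiansky and Sigmund~\cite{GS}, Cherkaev~\cite{Cherkaev}, and Cherkaev and Zhang~\cite{CZ}. In those bounds the materials and their volume fractions are prescribed, which here would mean knowing the whole histogram of the density. The response and the atom number fix only two of its moments. The new step is to optimize over the histogram together with the geometry, which turns out to be exactly solvable.

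Section~\ref{sec:general} defines the observables. Section~\ref{sec:1d} treats one dimension, Sec.\,\ref{sec:floor} the lower bound in higher dimensions, and Sec.\,\ref{sec:ceiling} the planar problem. Section~\ref{sec:conclusion} summarizes the results and their limits. Technical steps are collected in the appendices.

\section{General considerations}
\label{sec:general}

\subsection{Supersolid state and scattering response}

The state is a bounded classical field $\psi(\vx)$ in $D$ dimensions, periodic on an arbitrary lattice. The unit cell may be a whole box with periodic boundary conditions. Brackets denote the cell average, and the density $n=|\psi|^2$ is measured in units of its mean, so that $\av{n}=1$.

In the impulse approximation, a probe of momentum $\hbar\vk$ excites one line for each reciprocal vector $\vG$. The line lies at the free-particle energy $\hbar^2|\vk+\vG|^2/2m$ and has weight $N|\psi_{\vG}|^2$, where $N$ is the atom number and $\psi_{\vG}$ a Fourier coefficient. I assume that the line $\vG=0$ is resolved. Its weight is the resonant response $S$ of Ref.\,\cite{Chomaz20}, and I work with
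\begin{equation}
s=S/N=|\av{\psi}|^2 .
\end{equation}
Except in the discussion of phase modulations in Sec.\,\ref{subsec:limits}, the state is coherent and at rest. Then $\psi=\sqrt n$, and the available information is
\begin{equation}
\label{eq:moments}
\av{\psi}=\sqrt s,\qquad \av{\psi^2}=1 .
\end{equation}

\subsection{Density contrast and superfluid tensor}

The contrast is $C=(n_{\max}-n_{\min})/(n_{\max}+n_{\min})$. Two functions of it will be convenient:
\begin{equation}
r=\frac{\psi_{\max}}{\psi_{\min}}=\sqrt{\frac{1+C}{1-C}},\quad
c=\sqrt{1-C^2}=\frac{2r}{1+r^2}.
\end{equation}

The superfluid tensor $\mathsf f$ gives the energy cost of a small mean phase gradient $\ve$. For a classical field it is~\cite{Saslow,Josserand,Blakie}
\begin{equation}
\label{eq:f}
\ve\cdot\mathsf f\,\ve=\inf_{u}\av{n\,|\ve+\nabla u|^2},
\end{equation}
where $u$ is periodic. Equation~\eqref{eq:f} also defines the effective conductivity of a medium with local conductivity $n$. I denote its principal values by $f_i$ and their mean by $\bar f$, and I use the principal axes as coordinates. One has $\av{1/n}^{-1}\leq f_i\leq1$. For $D=1$ the lower limit is reached, which is Leggett's formula $f=\av{1/n}^{-1}$.

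I call a set of values \emph{attainable} if smooth positive profiles approach it arbitrarily closely. Any such profile is the ground state of a repulsive condensate in a suitable periodic potential. An attainable bound can thus be improved only by using further information, for instance on the Hamiltonian.

\subsection{Range of the amplitude and two-level profiles}
\label{subsec:twolevel}

The contrast fixes the ratio of the extreme amplitudes, and the response restricts their scale. Let $0<C<1$ and $a=\psi_{\min}$. Averaging $(\psi-a)(ra-\psi)\geq0$, as in the Bhatia-Davis inequality~\cite{Bhatia}, gives
\begin{equation}
\label{eq:quad}
ra^2-(1+r)\sqrt s\,a+1\leq0 .
\end{equation}
Hence $s\geq4r/(1+r)^2=2c/(1+c)$, and $a$ lies between the roots
\begin{equation}
\label{eq:apm}
a_\pm=\frac{(1+r)\sqrt s\pm\sqrt{(1+r)^2s-4r}}{2r}.
\end{equation}
Every profile with the given $s$ and $C$ therefore obeys
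\begin{equation}
\label{eq:range}
a_-\leq\psi(\vx)\leq ra_+ .
\end{equation}

The product of the roots is $1/r$, and the polynomial in Eq.\,\eqref{eq:quad} is nonnegative at $a=1/r$ and at $a=1$. Thus $1/r\leq a_-\leq r^{-1/2}\leq a_+\leq1$. For $a=a_\pm$ one can then define a \emph{two-level profile} $\psi_\pm$, equal to $ra$ on a fraction
\begin{equation}
\label{eq:theta}
\theta=\frac{1-a^2}{(r^2-1)a^2}
\end{equation}
of the cell and to $a$ elsewhere. This profile is normalized and makes $(\psi-a)(ra-\psi)$ vanish identically, so it has the moments~\eqref{eq:moments}. Consequently, \emph{any quadratic polynomial has the same average in $\psi$, $\psi_-$, and $\psi_+$.}

\section{One-dimensional supersolids}
\label{sec:1d}

\subsection{Exact relation among the three observables}

I first show that $\psi_\pm$ have the extreme superfluid fractions, using the interpolation argument of Chebyshev and Markov~\cite{Karlin}. Let $g(\psi)=\psi^{-2}$, for which $g'''<0$. Let $Q_-$ be the quadratic polynomial that meets $g$ at $a_-$ and is tangent to it at $ra_-$. Let $Q_+$ be the one tangent at $a_+$ and meeting $g$ at $ra_+$. The interpolation remainders are
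\begin{align}
g-Q_-&=\tfrac16 g'''(\xi_-)\,(\psi-a_-)(\psi-ra_-)^2,\\
g-Q_+&=\tfrac16 g'''(\xi_+)\,(\psi-a_+)^2(\psi-ra_+),
\end{align}
with $\xi_\pm>0$. On the range~\eqref{eq:range} they give $Q_+\leq g\leq Q_-$. Since $\av{Q_\pm(\psi)}=\av{Q_\pm(\psi_\pm)}=\av{g(\psi_\pm)}$, it follows that
\begin{equation}
\label{eq:window}
f_-\leq f\leq f_+ ,
\end{equation}
where $f_\pm$ is the superfluid fraction of $\psi_\pm$.

To make this explicit, set $\nu=a_\pm^{-2}$. Equation~\eqref{eq:theta} yields
\begin{equation}
\label{eq:twolevel}
f_\pm=\frac{r^2}{\nu(1+r^2-\nu)},\quad
1-s=\frac{(\nu-1)(r^2-\nu)}{(1+r)^2\,\nu}.
\end{equation}
Now define the rescaled loss of response
\begin{equation}
\kappa=2(1+c)(1-s).
\end{equation}
By Eq.\,\eqref{eq:twolevel}, the ratio $X=\kappa/(1-f_\pm)$ equals $2(1+r^2-\nu)/(1+r^2)$, so that $X(2-X)=c^2/f_\pm$. In other words, $f_\pm$ are roots of the concave quadratic
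\begin{equation}
P(f)=\kappa f\,[2(1-f)-\kappa]-c^2(1-f)^2 .
\end{equation}
The expression for $X$ shows that they differ when $a_-\neq a_+$. Solving $P=0$ gives
\begin{equation}
\label{eq:fpm}
f_\pm=\frac{2c^2+\kappa(2-\kappa)\pm\kappa\sqrt{(2-\kappa)^2-4c^2}}{2(2\kappa+c^2)} .
\end{equation}
The radicand equals $4(1+c)s[(1+c)s-2c]$. It vanishes when $a_-=a_+$ and is negative for the excluded responses $0<s<2c/(1+c)$. The single condition $P(f)\geq0$ therefore contains all the constraints found so far. Rearranging it gives the first result.

\medskip\noindent\textbf{Result 1.} \emph{Every one-dimensional profile with contrast $0<C<1$ satisfies}
\begin{multline}
\label{eq:main1}
\Big|\,2\big(1+\sqrt{1-C^2}\big)(1-s)-(1-f)\Big|\\
\leq(1-f)\sqrt{1-\frac{1-C^2}{f}},
\end{multline}
\emph{the right side being real. Conversely, every triple $(s,C,f)\in(0,1)^3$ satisfying Eq.\,\eqref{eq:main1} is attainable.}
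\medskip

For the converse, keep $s$ fixed and lower the ratio of the two-level profiles from $r$ to the value at which $a_-=a_+$. Their superfluid fractions start from $f_-$ and $f_+$, vary continuously, and merge. They thus sweep the whole interval~\eqref{eq:window}. The contrast is restored to $C$ by raising the amplitude on an arbitrarily short segment, and the steps are then smoothed. Both operations change $s$ and $f$ arbitrarily little.

\subsection{Shallow limit, deep limit, and phase modulations}
\label{subsec:limits}

The reality of the right side of Eq.\,\eqref{eq:main1} is Kantorovich's inequality, $1-f\leq C^2$. The square root appearing there is also at most $C$. For a shallow supersolid one thus finds
\begin{equation}
s=\frac{3+f}{4}+O(C^3)
\end{equation}
uniformly in the profile. This recovers Eq.\,\eqref{eq:old}, for which Eq.\,\eqref{eq:main1} supplies the smallest possible error bar. At intermediate contrast the bounds remain informative. Reference~\cite{Chomaz20} illustrates a sine-modulated state with $C=0.62$, $s=0.942$, and $f=0.774$. By Eq.\,\eqref{eq:fpm}, the first two numbers force $0.69\leq f\leq0.87$ whatever the shape.

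In the deep limit $C\to1$, the window becomes
\begin{equation}
\label{eq:fs}
0\leq f\leq s .
\end{equation}
The upper bound also holds at $C=1$, by H\"older's inequality $1\leq\av{\psi}^{2}\av{\psi^{-2}}$. The loss of sensitivity found for drop arrays in Ref.\,\cite{Chomaz20} thus has a precise general form: near full contrast the response caps the superfluid fraction, and implies nothing more about it.

A phase modulation leaves $C$ and Leggett's functional $f$ unchanged and can only lower $|\av{\psi}|$. For an arbitrary complex field, Eq.\,\eqref{eq:old} is therefore replaced by the sharp inequality
\begin{equation}
\label{eq:phase}
s\leq1-\frac{1-f}{2(1+c)}\left(1-\sqrt{1-c^2/f}\right).
\end{equation}
The other side of Eq.\,\eqref{eq:main1} becomes a test of coherence. A response below it, and in particular any $s<f$, cannot come from a field of uniform phase. In Ref.\,\cite{Petter} the effect of phase variations was diagnosed by comparison with simulations, whereas this test needs no model of the profile.

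\section{Guaranteed superfluidity in higher dimensions}
\label{sec:floor}

\subsection{Lower bound from response and contrast}

For $D\geq2$ the flow can bypass dilute regions, and $\mathsf f$ depends on the geometry as well as on the histogram of $n$. I remove the two dependencies in turn. Throughout this section $0<C<1$, $a=a_-$, $p=D-1$, and
\begin{equation}
\eta=\frac{n-a^2}{n+pa^2}.
\end{equation}
Because $n\geq a^2$ and $\av n>a^2$, one has $\av\eta>0$ and $f_i>a^2$. The geometry is removed by the trace inequality~\cite{HS,MiltonKohn}
\begin{equation}
\label{eq:HS}
\sum_{i=1}^D\frac1{f_i-a^2}\leq\frac1{a^2}\left(\frac1{\av\eta}-1\right),
\end{equation}
whose short proof is recalled in Appendix~\ref{app:HS}.

It remains to minimize $\av\eta$ at fixed moments. With $y=\psi/a\geq1$, write $\eta=(y-1)\zeta(y)$, where $\zeta(y)=(y+1)/(y^2+p)$. The difference between $\zeta$ and its tangent at $y=r$ is
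\begin{multline}
\zeta(y)-\zeta(r)-\zeta'(r)(y-r)\\
=(y-r)^2\,\frac{(r^2+2r-p)(y-1)+2(r+1)(r-p)}{(r^2+p)^2\,(y^2+p)} .
\end{multline}
If $r\geq p$, this is nonnegative for all $y\geq1$. Then $\eta$ lies above a quadratic polynomial in $\psi$ that coincides with it at $\psi=a$ and $\psi=ra$. By Sec.\,\ref{subsec:twolevel}, $\av\eta$ is at least its value for $\psi_-$:
\begin{equation}
\av\eta\geq\theta\,\frac{r^2-1}{r^2+p}=\frac{1-a^2}{(r^2+p)a^2}.
\end{equation}
The condition $r\geq p$ is automatic for $D=2$ and means $C\geq3/5$ for $D=3$. Equation~\eqref{eq:HS} now gives the second result.

\medskip\noindent\textbf{Result 2.} \emph{Let $D=2$ and $0<C<1$, or $D=3$ and $3/5\leq C<1$. With $a=a_-(s,C)$ given by Eq.\,\eqref{eq:apm}, every profile satisfies}
\begin{equation}
\label{eq:main2}
\sum_{i=1}^D\frac1{f_i-a^2}\leq\frac{D+r^2-a^{-2}}{1-a^2}.
\end{equation}
\emph{Every tensor with $a^2<f_i\leq1$ that saturates Eq.\,\eqref{eq:main2} is attainable at the given $s$ and $C$.}
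\medskip

For the last statement, arrange the two levels of $\psi_-$ as a sequential laminate along the $D$ axes, with the dilute level as matrix. The lamination formula~\cite{Milton,Allaire} reads
\begin{equation}
\frac{\theta}{f_i-a^2}=\frac1{(r^2-1)a^2}+\frac{(1-\theta)\,m_i}{a^2},
\end{equation}
where the $m_i\geq0$ are arbitrary weights of unit sum. By Eq.\,\eqref{eq:theta}, $m_i\geq0$ is equivalent to $f_i\leq1$, and $\sum_im_i=1$ is equivalent to equality in Eq.\,\eqref{eq:main2}.

\subsection{Mean superfluid fraction}

By convexity, the left side of Eq.\,\eqref{eq:main2} is at least $D/(\bar f-a^2)$. Together with Eq.\,\eqref{eq:twolevel}, this gives the sharp scalar bound
\begin{equation}
\label{eq:floor}
1-\bar f\leq\frac{(1+r)^2\,(1-s)}{D+r^2-a_-^{-2}} .
\end{equation}
For triangular, honeycomb, and square crystals, $\mathsf f$ is isotropic and $\bar f$ is the superfluid fraction itself. For instance, a planar state with the values $C=0.62$ and $s=0.942$ used above has $\bar f\geq0.80$, whatever its lattice. As $C\to0$, the right side of Eq.\,\eqref{eq:floor} behaves as $2(1-s)$ for $D=2$, which is the perturbative normal fraction~\cite{Perez26}.

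\section{Largest superfluidity of planar supersolids}
\label{sec:ceiling}

I now set $D=2$, leave the contrast free, and look for the planar analog of Eq.\,\eqref{eq:fs}. The task is to find the smallest response compatible with given $f_1$ and $f_2$. A dense, thin filament holds atoms and carries current, yet contributes almost nothing to $\av{\sqrt n}$. This suggests a family of trial states, which I describe first and then prove optimal among all profiles.

\subsection{The hub-and-filament Ansatz}
\label{subsec:ansatz}

The geometry is of the type used for three-phase conductors in Refs.\,\cite{GS,Cherkaev,CZ}. In the unit square, place a rectangular hub of sides $w_1,w_2\in(0,1]$ and uniform density $h$. Connect it to its periodic images by straight arms as wide as the hub, and leave the rest of the cell empty. The arm along axis $i$ is filled with infinitely thin parallel filaments of mean density $\alpha_ih$. It conducts along this axis only.

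The two channels are independent, and each consists of a hub and an arm in series. Therefore
\begin{equation}
\label{eq:ansatz}
f_1=\frac{h\alpha_1w_2}{e_1},\quad f_2=\frac{h\alpha_2w_1}{e_2},\quad s_0=hw_1^2w_2^2 ,
\end{equation}
where $e_i=\alpha_iw_i+1-w_i$ and $s_0$ is the response of the Ansatz. The normalization reads
\begin{equation}
\label{eq:norm}
1=h\,[\,w_1w_2+\alpha_1w_2(1-w_1)+\alpha_2w_1(1-w_2)\,].
\end{equation}
Appendix~\ref{app:real} shows that these values are attainable.

I express the arm densities and an auxiliary number $\ell$ through one parameter $0<t\leq t_*$, where $t_*=\sqrt5-2$:
\begin{equation}
\label{eq:param}
\alpha_1=\frac{1-t^2}{1+3t^2},\quad
\alpha_2=\frac{4t}{1+3t^2},\quad
\ell(t)=\frac{t(5-t^2)}{1+3t^2}.
\end{equation}
These obey
\begin{equation}
\label{eq:ids}
\alpha_1+t\alpha_2=1,\qquad \alpha_2+t\alpha_1=\ell .
\end{equation}
Two families are needed. \emph{Stripe states} have $w_2=1$, so that the hubs merge into bands joined by filaments. \emph{Grid states} have $t=t_*$. Since $1-t_*^2=4t_*$, the latter have $\ell=1$ and $\alpha_1=\alpha_2=1-\beta$, with $\beta=(3-\sqrt5)/4$. For them, Eqs.\,\eqref{eq:ansatz} and \eqref{eq:norm} reduce to
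\begin{gather}
\label{eq:grid}
f_1=\frac{w_2}{Z(1-\beta w_1)},\qquad f_2=\frac{w_1}{Z(1-\beta w_2)},\\
Z=w_1+w_2-4\beta w_1w_2 ,\nonumber
\end{gather}
and $1/h=(1-\beta)Z$. In both families,
\begin{equation}
\label{eq:slack}
(1-\ell)(1-w_2)=0 .
\end{equation}

\subsection{Lower bound on the response of an arbitrary profile}
\label{subsec:master}

Consider any profile, at first bounded away from zero. Let $u_j$ minimize Eq.\,\eqref{eq:f} for a unit gradient along axis $j$. For two arbitrary positive numbers $e_1$ and $e_2$, form the matrix field $A_{ij}=e_j(\delta_{ij}+\partial_iu_j)$, and write $|A|^2=\sum_{ij}A_{ij}^2$. The columns of $nA$ are conserved currents, and
\begin{gather}
\av{nA}={\rm diag}(f_1e_1,f_2e_2),\nonumber\\
\av{n|A|^2}=f_1e_1^2+f_2e_2^2,\label{eq:avs}\\
\av{n^2\det A}=f_1f_2e_1e_2 .\nonumber
\end{gather}
The last identity holds because, at each $\vG\neq0$, the Fourier components of both currents are orthogonal to $\vG$. Only $\vG=0$ then contributes to their mean cross product.

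I use the following theorem of Alessandrini and Nesi~\cite{AN}. For a periodic, measurable, bounded, uniformly elliptic conductivity in the plane, the map $\vx\mapsto\vx+(u_1,u_2)$ has a positive Jacobian almost everywhere. The theorem allows anisotropic conductivities, so a linear change of variables extends it to any lattice. Thus $\det A\geq0$. Combining this sign with the known average of the determinant is the idea of Nesi~\cite{Nesi}, adapted to anisotropic media in Ref.\,\cite{CZ}.

Fix $0<\ell\leq1$ and a density scale $n_c>0$. Put $y=n(\vx)/n_c$ and define, at each point,
\begin{equation}
W=|A|^2-2(A_{11}+\ell A_{22})+2y\det A+1 .
\end{equation}
Let $\sigma_1\geq\sigma_2\geq0$ be the singular values of $A$. Then $\det A=\sigma_1\sigma_2$ and $A_{11}+\ell A_{22}\leq\sigma_1+\ell\sigma_2$. Completing the square gives
\begin{equation}
W\geq(\sigma_1+y\sigma_2-1)^2+(1-y^2)\sigma_2^2-2(\ell-y)\sigma_2 .
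\end{equation}
For $y<\ell$, minimization over $\sigma_2$ yields $W\geq-(\ell-y)^2/(1-y^2)$. For $y=\ell$ one has $W\geq0$, and this remains true for $y>\ell$ because, at fixed $A$, $W$ is nondecreasing in $y$. Since $n=\sqrt{n_cn}\,\sqrt y$, all cases are covered by
\begin{equation}
\label{eq:Lambda}
nW\geq-\Lambda\sqrt{n_cn},\qquad
\Lambda=\max_{0\leq y<\ell}\frac{\sqrt y\,(\ell-y)^2}{1-y^2}.
\end{equation}
The lower bound is linear in $\sqrt n$, so its average is fixed by the response. With Eq.\,\eqref{eq:avs} one obtains
\begin{multline}
\label{eq:master}
\Lambda\sqrt{n_cs}\geq2f_1e_1+2\ell f_2e_2-f_1e_1^2-f_2e_2^2\\
-\frac{2f_1f_2e_1e_2}{n_c}-1 .
\end{multline}
A density that reaches zero is handled by applying this to $(n+\epsilon)/(1+\epsilon)$. Both $s$ and the infimum~\eqref{eq:f} converge as $\epsilon\to0$, so Eq.\,\eqref{eq:master} holds for every profile.

\subsection{Exact relation between response and superfluid tensor}

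Suppose that the profile has the same $f_1$ and $f_2$ as a stripe or grid state with parameters $(t,w_1,w_2,h)$. In Eq.\,\eqref{eq:master}, choose the values $e_i$ and $\ell(t)$ of that state, and $n_c=h/t$. Appendix~\ref{app:max} shows that $0<\ell(t)\leq1$ and that the maximum in Eq.\,\eqref{eq:Lambda} lies at $y=t$. Equation~\eqref{eq:ids} gives $\ell-t=(1-t^2)\alpha_2$, so the left side of Eq.\,\eqref{eq:master} is
\begin{equation}
\label{eq:lhs}
(1-t^2)\,\alpha_2^2\,\sqrt{hs}.
\end{equation}
On the right side, insert $f_1e_1=h\alpha_1w_2$ and $f_2e_2=h\alpha_2w_1$, and replace the final $1$ by Eq.\,\eqref{eq:norm}. This gives
\begin{multline}
\label{eq:rhs}
hw_1w_2\left[2\alpha_1+2\ell\alpha_2-\alpha_1^2-\alpha_2^2-2t\alpha_1\alpha_2-1\right]\\
-2h\alpha_2w_1(1-\ell)(1-w_2).
\end{multline}
The second line vanishes by Eq.\,\eqref{eq:slack}. By Eq.\,\eqref{eq:ids}, the bracket equals $\alpha_1+\ell\alpha_2-1=(1-t^2)\alpha_2^2$. Comparing Eqs.\,\eqref{eq:lhs} and \eqref{eq:rhs},
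\begin{equation}
s\geq hw_1^2w_2^2=s_0 .
\end{equation}
No profile therefore scatters less than the stripe or grid state with the same superfluid tensor.

Appendix~\ref{app:cover} shows that the two families cover all pairs with $f_2\leq f_1<1$ and $f_1+f_2>1$, and evaluates $s_0$ for the stripes. The outcome involves
\begin{equation}
\rho=\sqrt{\frac{(1-f_1)(1-f_2)}{f_1f_2}},
\end{equation}
which is less than one exactly when $f_1+f_2>1$.

\medskip\noindent\textbf{Result 3.} \emph{Let $0\leq f_2\leq f_1\leq1$ and $0\leq s\leq1$. The triple $(s,f_1,f_2)$ is attainable in the plane if and only if}
\begin{equation}
\label{eq:main3}
s\geq\smin=
\begin{cases}
0, & \text{case (i)},\\[2pt]
f_2^2\,(1-\rho), & \text{case (ii)},\\[2pt]
\dfrac{w_1^2w_2^2}{(1-\beta)Z}, & \text{case (iii)}.
\end{cases}
\end{equation}
\emph{Case (i) is $f_1+f_2\leq1$. Case (ii) is $f_1+f_2>1$ with $\rho\leq t_*(1-\rho)(1-f_2)$. Case (iii) comprises the remaining pairs, for which Eq.\,\eqref{eq:grid} has a solution $(w_1,w_2)\in(0,1]^2$.}
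\medskip

Necessity has just been proved for $f_1<1$. It extends to limits of profiles because Eq.\,\eqref{eq:master} is continuous in $(s,f_1,f_2)$ at fixed $e_i$, $\ell$, and $n_c$. For $f_1=1$, I use the fact that thin barriers lower each $f_i$ at will without changing $s$ (Appendix~\ref{app:real}). If $(s,1,f_2)$ is attainable, then so is $(s,f_1',f_2')$ for all $0<f_1'<1$ and $0<f_2'<f_2$. Letting $f_1'\to1$ and then $f_2'\to f_2$ gives $s\geq f_2^2$, as stated. Sufficiency is proved in Appendix~\ref{app:real}.

\subsection{Isotropic crystals}

For $f_1=f_2=\bar f>1/2$, the bound can be made fully explicit. Put $w_1=w_2=z/\beta$ in Eq.\,\eqref{eq:grid}, and let $\varphi=(1+\sqrt5)/2$ be the golden ratio, so that $\beta=1/2\varphi^2$ and $1-\beta=\varphi/2$. Then
\begin{equation}
\bar f=\frac1{2(1-z)(1-2z)},\qquad s_0=\frac{8\varphi^5z^3}{1-2z}.
\end{equation}
Eliminating $z$ gives the sharp inequality
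\begin{equation}
\label{eq:golden}
s\geq\frac{\varphi^5}{4}\,\frac{\big(3-\sqrt{1+4/\bar f}\,\big)^3}{\sqrt{1+4/\bar f}-1},
\qquad \bar f\geq\frac12 .
\end{equation}
It holds for anisotropic states as well. Indeed, for $\ell=1$ and $e_1=e_2$, the right side of Eq.\,\eqref{eq:master} depends on the anisotropy only through $-f_1f_2\geq-\bar f^2$.

The bound~\eqref{eq:golden} rises from $0$ at $\bar f=1/2$ to $1$ at $\bar f=1$. For example, $\bar f=0.75$ requires $s>0.20$, and $\bar f=0.9$ requires $s>0.61$. For a weak response, the largest mean superfluid fraction is
\begin{equation}
\bar f_{\max}=\frac12+\frac{3}{4\varphi^{5/3}}\,s^{1/3}+O(s^{2/3}).
\end{equation}
This differs qualitatively from Eq.\,\eqref{eq:fs}. A coherent one-dimensional state that stops scattering on resonance has lost its superfluidity. A coherent planar state can keep half of it in every direction, and no more than half on average.

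\section{Conclusion}
\label{sec:conclusion}

I have replaced the limiting scaling laws between scattering response, contrast, and superfluid fraction by sharp relations valid for arbitrary profiles. In one dimension the problem is completely solved by Eq.\,\eqref{eq:main1}: measurements of $s$ and $C$ confine $f$ to the interval~\eqref{eq:fpm}, and no smaller interval is valid for all profiles. In two dimensions the same measurements guarantee the superfluidity~\eqref{eq:main2}, while the response alone limits it through Eq.\,\eqref{eq:main3}. These bounds require neither a reconstruction of the profile nor knowledge of the lattice.

The results have definite limits. They rest on a single classical field and on the impulse approximation, so quantum and thermal depletion must be small or corrected for. The extremal profiles contain steps or filaments, and the ground states of a particular interaction will generally fill only part of the allowed region. I have not determined the sharp planar upper bound at a prescribed finite contrast, where Eq.\,\eqref{eq:main3} remains valid but need not be reached. In three dimensions, the sharp upper bound and the sharp lower bound for $C<3/5$ are also not obtained here.

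\appendix

\section{The trace inequality}
\label{app:HS}

This appendix recalls the standard derivation of Eq.\,\eqref{eq:HS} in a form that allows any density $n\geq a^2$. Let $\hat\ve_i$ be the unit vector along axis $i$ and $\vE=\lambda\hat\ve_i+\nabla u$. Expanding $(n-a^2)\,|\vE-\hat\ve_i/(n+pa^2)|^2\geq0$ gives
\begin{equation}
n|\vE|^2\geq a^2|\vE|^2+2\eta E_i-\omega,\quad \omega=\frac{n-a^2}{(n+pa^2)^2}.
\end{equation}
Average both sides and minimize them over $u$, using Fourier components on the right:
\begin{equation}
\lambda^2(f_i-a^2)\geq2\lambda\av\eta-\av\omega-\frac1{a^2}\sum_{\vG\neq0}|\eta_{\vG}|^2\frac{G_i^2}{|\vG|^2}.
\end{equation}
Choosing $\lambda=\av\eta/(f_i-a^2)$ and summing over $i$ yields
\begin{equation}
\av\eta^2\sum_i\frac1{f_i-a^2}\leq D\av\omega+\frac{\av{\eta^2}-\av\eta^2}{a^2}.
\end{equation}
Equation~\eqref{eq:HS} follows from the identity $Da^2\omega+\eta^2=\eta$.

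\section{The optimal hub density}
\label{app:max}

The function $\ell(y)$ of Eq.\,\eqref{eq:param} satisfies
\begin{align}
\ell'(y)&=\frac{5-18y^2-3y^4}{(1+3y^2)^2},\\
\ell(y)-1&=\frac{(1-y)(y^2+4y-1)}{1+3y^2}.
\end{align}
It therefore increases from $0$ to $1$ on $[0,t_*]$ and exceeds $1$ on $(t_*,1)$.

Fix $0<t\leq t_*$. For $0<y<\ell(t)$, the logarithmic derivative of the function maximized in Eq.\,\eqref{eq:Lambda} is
\begin{equation}
\frac{1+3y^2}{2y(1-y^2)}-\frac{2}{\ell(t)-y},
\end{equation}
which has the sign of $\ell(t)-\ell(y)$. It is positive for $y<t$ and negative for $y>t$. The global maximum is thus at $y=t$, that is, at the hub density $n=h$.

\section{Parameters of the stripe and grid states}
\label{app:cover}

Let $f_2\leq f_1<1$ and $f_1+f_2>1$, so that $0<\rho<1$.

For a stripe state, Eqs.\,\eqref{eq:ansatz} and \eqref{eq:norm} are equivalent to $f_2=hw_1$, $1-f_2=h\alpha_1(1-w_1)$, and
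\begin{equation}
\frac1{f_1}=\frac{w_1^2}{f_2}+\frac{(1-w_1)^2}{1-f_2}=1+\frac{(f_2-w_1)^2}{f_2(1-f_2)}.
\end{equation}
Since $\alpha_1<1$ implies $h>1$, the relevant root has $w_1<f_2$. Hence
\begin{equation}
w_1=f_2(1-\rho),\quad h=\frac1{1-\rho},\quad s_0=f_2^2(1-\rho),
\end{equation}
and $t$ is determined by
\begin{equation}
\label{eq:tstripe}
\frac{4t^2}{1-t^2}=\frac1{\alpha_1}-1=\frac{\rho}{(1-\rho)(1-f_2)}.
\end{equation}
As $t$ runs over $(0,t_*]$, so does the left side. A stripe state thus exists exactly in case (ii).

In case (iii), fix $f_2$ and solve the second relation of Eq.\,\eqref{eq:grid} for $w_1$:
\begin{equation}
w_1=\frac{f_2(1-\beta w_2)\,w_2}{1-f_2(1-\beta w_2)(1-4\beta w_2)} .
\end{equation}
This is positive and continuous for $0<w_2\leq1$. It increases with $f_2$, and setting $f_2=1$ shows that $\beta w_1\leq1/5$. The first relation of Eq.\,\eqref{eq:grid} then defines a continuous function $f_1(w_2)$, which tends to $1-f_2$ as $w_2\to0$.

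At $w_2=1$ one finds $w_1<1$, and the state is the stripe state with $t=t_*$. By Eq.\,\eqref{eq:tstripe}, $f_1(1)$ is the value at which $\rho=t_*(1-\rho)(1-f_2)$. Since $\rho$ decreases with $f_1$, case (iii) means that the prescribed $f_1$ lies between $1-f_2$ and $f_1(1)$. It is therefore reached for some $w_2\in(0,1)$.

It remains to check that $w_1\leq1$. Equation~\eqref{eq:grid} gives
\begin{equation}
f_1-f_2=\frac{(w_2-w_1)\,[1-\beta(w_1+w_2)]}{Z(1-\beta w_1)(1-\beta w_2)} .
\end{equation}
The square bracket and the denominator are positive, so $f_1\geq f_2$ implies $w_1\leq w_2<1$.

\section{Realization by smooth profiles}
\label{app:real}

I rely on three standard facts about conductivities bounded between positive constants~\cite{Milton,Allaire}. First, a laminate of materials that are diagonal in the lamination axes has the arithmetic mean conductivity along the layers and the harmonic mean across them. Second, a region filled with an ever finer periodic microstructure may be replaced, in the limit, by the effective tensor of that microstructure. Third, smoothing a profile on a vanishing scale does not change its effective tensor in the limit. In each construction below, $\av n\to1$, so the final normalization has no effect.

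\emph{The Ansatz.} Give the empty regions a density $\epsilon$. Fill arm $i$ with fine layers parallel to axis $i$, of densities $M$ and $\epsilon$, the dense ones occupying a fraction $\alpha_ih/M$. Take the fine-layer limit, then $\epsilon\to0$, then $M\to\infty$. Within the arm, the mean of $n$ tends to $\alpha_ih$ and that of $\sqrt n$ to zero. As $\epsilon\to0$, its conductivity decreases to $\alpha_ih$ along the axis and to zero across it. The infimum~\eqref{eq:f} commutes with such decreasing limits.

In the limiting medium, trial phases that depend only on $x_1$ give
\begin{equation}
f_1\leq w_2\left(\frac{w_1}{h}+\frac{1-w_1}{\alpha_1h}\right)^{-1}.
\end{equation}
The opposite inequality follows by keeping in the energy only the derivative along $x_1$ inside the first channel, and minimizing on each line separately. The same holds for $f_2$, and mirror symmetry makes $\mathsf f$ diagonal. This proves Eq.\,\eqref{eq:ansatz}.

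\emph{Barriers.} Laminate a given state with a fraction $\delta$ of layers of density $\delta/R$, normal to axis $i$. As $\delta\to0$, $1/f_i$ increases by the arbitrary amount $R>0$. The other principal value, $\av n$, and $s$ are unchanged. Starting from the uniform state, every pair $(f_1,f_2)$ is thus attainable with $s=1$.

Grid states with $w_1,w_2\to0$ at fixed ratio have $s_0\to0$ and approach any pair with $f_1+f_2=1$. With barriers added, they attain $s=0$ throughout case (i). Together with Appendix~\ref{app:cover}, this shows that $s=\smin$ is attainable whenever $0<f_2\leq f_1<1$.

\emph{Intermediate responses.} Laminate the two states that have the same $(f_1,f_2)$ and responses $\smin$ and $1$. They have the same tensor and the same mean density, which the mixture inherits. The quantity $\sqrt s=\av{\sqrt n}$ is linear in the mixing fraction, and so takes every value between $\sqrt{\smin}$ and $1$. Admissible triples with $f_1=1$ or $f_2=0$ are limits of those already constructed. This completes the proof of Result~3.

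\begin{thebibliography}{99}
\bibitem{Gross} E. P. Gross, Phys. Rev. \textbf{106}, 161 (1957).
\bibitem{Andreev} A. F. Andreev and I. M. Lifshitz, Sov. Phys. JETP \textbf{29}, 1107 (1969).
\bibitem{Leggett70} A. J. Leggett, Phys. Rev. Lett. \textbf{25}, 1543 (1970).
\bibitem{Tanzi} L. Tanzi \emph{et al.}, Phys. Rev. Lett. \textbf{122}, 130405 (2019).
\bibitem{Boettcher} F. B\"ottcher \emph{et al.}, Phys. Rev. X \textbf{9}, 011051 (2019).
\bibitem{Chomaz19} L. Chomaz \emph{et al.}, Phys. Rev. X \textbf{9}, 021012 (2019).
\bibitem{Norcia} M. A. Norcia \emph{et al.}, Nature \textbf{596}, 357 (2021).
\bibitem{Chauveau} G. Chauveau \emph{et al.}, Phys. Rev. Lett. \textbf{130}, 226003 (2023).
\bibitem{Tao} J. Tao, M. Zhao, and I. B. Spielman, Phys. Rev. Lett. \textbf{131}, 163401 (2023).
\bibitem{Rabec} F. Rabec \emph{et al.}, arXiv:2511.04575.
\bibitem{Biagioni} G. Biagioni \emph{et al.}, Nature \textbf{629}, 773 (2024).
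\bibitem{Leggett98} A. J. Leggett, J. Stat. Phys. \textbf{93}, 927 (1998).
\bibitem{Blakie} P. B. Blakie, J. Phys. B \textbf{57}, 115301 (2024).
\bibitem{Perez25} D. P\'erez-Cruz, G. E. Astrakharchik, and P. Massignan, Phys. Rev. A \textbf{111}, L011302 (2025).
\bibitem{Perez26} D. P\'erez-Cruz, G. E. Astrakharchik, and P. Massignan, arXiv:2603.29603.
\bibitem{Saslow} W. M. Saslow, Phys. Rev. Lett. \textbf{36}, 1151 (1976).
\bibitem{Josserand} C. Josserand, Y. Pomeau, and S. Rica, Phys. Rev. Lett. \textbf{98}, 195301 (2007).
\bibitem{Hohenberg} P. C. Hohenberg and P. M. Platzman, Phys. Rev. \textbf{152}, 198 (1966).
\bibitem{Zambelli} F. Zambelli, L. Pitaevskii, D. M. Stamper-Kurn, and S. Stringari, Phys. Rev. A \textbf{61}, 063608 (2000).
\bibitem{Petter} D. Petter \emph{et al.}, Phys. Rev. A \textbf{104}, L011302 (2021), arXiv:2005.02213.
\bibitem{Chomaz20} L. Chomaz, Phys. Rev. A \textbf{102}, 023333 (2020), arXiv:2005.01614.
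\bibitem{Huang} K. Huang and H.-F. Meng, Phys. Rev. Lett. \textbf{69}, 644 (1992).
\bibitem{Giorgini} S. Giorgini, L. Pitaevskii, and S. Stringari, Phys. Rev. B \textbf{49}, 12938 (1994).
\bibitem{Karlin} S. Karlin and W. J. Studden, \emph{Tchebycheff Systems} (Interscience, New York, 1966).
\bibitem{Milton} G. W. Milton, \emph{The Theory of Composites} (Cambridge University Press, Cambridge, 2002).
\bibitem{Allaire} G. Allaire, \emph{Shape Optimization by the Homogenization Method} (Springer, New York, 2002).
\bibitem{HS} Z. Hashin and S. Shtrikman, J. Appl. Phys. \textbf{33}, 3125 (1962).
\bibitem{MiltonKohn} G. W. Milton and R. V. Kohn, J. Mech. Phys. Solids \textbf{36}, 597 (1988).
\bibitem{Nesi} V. Nesi, Proc. R. Soc. Edinburgh A \textbf{125}, 1219 (1995).
\bibitem{AN} G. Alessandrini and V. Nesi, Arch. Ration. Mech. Anal. \textbf{158}, 155 (2001).
\bibitem{GS} L. V. Gibiansky and O. Sigmund, J. Mech. Phys. Solids \textbf{48}, 461 (2000).
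\bibitem{Cherkaev} A. Cherkaev, Mech. Mater. \textbf{41}, 411 (2009); see also arXiv:1105.4302.
\bibitem{CZ} A. Cherkaev and Y. Zhang, Int. J. Solids Struct. \textbf{48}, 2800 (2011), arXiv:1009.3060.
\bibitem{Bhatia} R. Bhatia and C. Davis, Am. Math. Monthly \textbf{107}, 353 (2000).
\end{thebibliography}

\end{document}
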